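\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\RP{\mathbb{RP}}
\def\hS{\widehat\Sigma}
\def\cA{\mathcal A}
\DeclareMathOperator{\tb}{tb}
\newcommand{\stage}[1]{\par\vspace{.2cm}\noindent\emph{#1}\par\vspace{.1cm}}

\begin{document}

\title[Fillability of zero-twisting structures]{Fillability of zero-twisting contact structures on Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which zero-twisting contact structures on a closed oriented Seifert fibered space are strongly fillable, with no restriction on the base surface, the Euler number or the number of singular fibers. All of these are Stein fillable, and they are recognized from the dividing set and the number of balanced pairs of legs in a contact surgery presentation. Over the sphere, the same criterion decides weak fillability. The obstruction comes from embedding a filling in a ruled surface.
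\end{abstract}

\maketitle

\section{Introduction}

A tight contact structure on a Seifert fibered space is \emph{zero-twisting} if a regular fiber is isotopic to a Legendrian knot whose contact framing is the fibration framing, and \emph{negative-twisting} otherwise. When the base is a sphere, Cavallo and Matkovi\v c \cite{CM1,CM2} have shown that every negative-twisting structure is symplectically fillable. Zero-twisting structures need not be \cite{GLS,PVHM}. On the small Seifert spaces $M(-1;r_1,r_2,r_3)$ they have a common surgery description \cite{LS}, and Matkovi\v c \cite{M} proved that the fillable ones are those whose diagram contains a so-called balanced sublink.

Less is known for larger Seifert spaces. Over the sphere, there are no fillable zero-twisting structures in the negative-definite case \cite{CM1}, while diagrams with $k$ disjoint balanced pairs of legs give Stein fillable structures when $e_0=-k$ \cite{CM3}. In the absence of singular fibers, Lisi, Van Horn-Morris and Wendl classified the fillings over orientable bases \cite[Theorem 1.21]{LVW2} and obtained partial results over non-orientable ones \cite[Theorem 1.23]{LVW2}; see also \cite{MRW}. Here we decide strong and Stein fillability for every zero-twisting structure on every Seifert fibered space.

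Let $S$ be a closed connected surface, orientable or not. For $e_0\in\ZZ$ and $r_i\in\QQ\cap(0,1)$, let $M=M(S;e_0;r_1,\dots,r_n)$ be the result of $-\frac1{r_i}$-surgeries on $n$ fibers of the circle bundle over $S$ with oriented total space and Euler number $e_0$. Contact structures will be positive and cooriented.

A \emph{dividing set} is a non-empty multicurve $\Gamma\subset S$, together with an orientation of $\Sigma=S\setminus\Gamma$ which flips across $\Gamma$. It determines a rotation-invariant contact structure on the circle bundle, whose Legendrian fibers are the fibers over $\Gamma$. A \emph{presentation} consists of a dividing set and of contact $-\frac1{r_i}$-surgeries along $n$ of these Legendrian fibers $L_1,\dots,L_n$. To specify the surgeries, write
\[
\frac1{r_i}=[a_i^0,\dots,a_i^{k_i}]=a_i^0-\frac1{[a_i^1,\dots,a_i^{k_i}]},\qquad a_i^j\geq2 .
\]
As in \cite{DGS}, the $i$-th surgery is the Legendrian surgery along a \emph{leg} $v_i^0,\dots,v_i^{k_i}$. The knot $v_i^0$ is $L_i$ stabilized $a_i^0-1$ times, and $v_i^j$ is a push-off of $v_i^{j-1}$ stabilized $a_i^j-2$ times. The signs of the stabilizations are part of the presentation. They refer to an orientation of $L_i$, and we orient all fibers coherently when $S$ is orientable.

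If $S=S^2$, $\Gamma$ is connected and $e_0\leq 1$, the circle bundle is the contact $(+1)$-surgery on $1-e_0$ parallel unknots with $\tb=-1$. Our presentations are then the diagrams of \cite{LS,M,CM3}, in rolled-up form. In general, presentations account for all the structures we are interested in.

\begin{prop}\label{prop:presentation}
Every zero-twisting tight contact structure on $M$ is given by some presentation.
\end{prop}

Let $v_i^0,\dots,v_i^j$ be the longest initial part of a leg in which all stabilizations have the same sign. We call this sign the sign of the leg, and define $q_i$ by $\frac1{q_i}=[a_i^0,\dots,a_i^j]$. If $v_i^0$ already has stabilizations of both signs, we put $q_i=0$. Two legs form a \emph{balanced pair} if $q_i+q_{i'}\geq1$ and, in case $S$ is orientable, their signs are opposite. By \cite[Lemma 3.2]{LL}, the inequality holds exactly when the continued fractions of $\frac1{q_i}$ and $\frac1{q_{i'}}$ have truncations $\frac1s$ and $\frac1{1-s}$. So in the setting of \cite{M}, a balanced pair is a pair of legs which carries a balanced sublink.

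Finally, we say that a weak filling $(X,\omega)$ of $M$ is \emph{vertically exact} if $\omega$ integrates to zero over every vertical torus. This holds for all strong fillings, and for all weak fillings when $S$ is $S^2$ or $\RP^2$.

\begin{thm}\label{thm}
Let $\xi$ be a contact structure on $M(S;e_0;r_1,\dots,r_n)$ given by a presentation with dividing set $\Gamma$, and let $m$ be the maximal number of disjoint balanced pairs of legs. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=.8cm]
\item $\xi$ is Stein fillable.
\item $\xi$ is strongly fillable.
\item $\xi$ has a vertically exact weak filling.
\item Either $S$ is orientable, $S\setminus\Gamma$ consists of two components of equal genus, and
\[ e_0+m\geq0; \]
or $S=\#^g\RP^2$, the surface $S\setminus\Gamma$ is connected, and
\[ x:=g+2-2|\Gamma|\geq0,\qquad e_0+m+2x\geq0 . \]
\end{enumerate}
Here $|\Gamma|$ is the number of components of $\Gamma$.
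\end{thm}

\begin{cor}\label{cor:sphere}
A contact structure given by a presentation over $S^2$ is weakly fillable if and only if it is Stein fillable. This happens exactly when $\Gamma$ is connected and there are at least $-e_0$ disjoint balanced pairs of legs.
\end{cor}

The main theorem of \cite{M} is the case of connected $\Gamma$, $e_0=-1$ and $n=3$; we do not use it in the proof. Corollary \ref{cor:sphere} also gives the converse to the construction of \cite{CM3}. Together with Proposition \ref{prop:presentation} and \cite{CM1,CM2}, it decides symplectic fillability for all tight structures on Seifert fibered spaces over the sphere. We can further tell which manifolds occur.

\begin{cor}\label{cor:manifolds}
Let $m_0$ be the maximal number of disjoint pairs $\{i,i'\}$ with $r_i+r_{i'}\geq1$. Then $M$ carries a strongly fillable zero-twisting structure if and only if $e_0+m_0\geq0$ for orientable $S$, and if and only if $e_0+m_0+2g\geq0$ for $S=\#^g\RP^2$.
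\end{cor}

\begin{remark}
Vertical exactness cannot be dropped from (c). The invariant structure on $T^3$ whose dividing set consists of four parallel essential curves is weakly fillable \cite{Gi1}, but it violates (d). We do not classify the structures which admit only weak fillings that are not vertically exact.
\end{remark}

The proof in \cite{M} analyzes positive factorizations of a planar monodromy. We follow instead the strategy of McDuff \cite{Mc} and Lisca \cite{Li}, and close a filling up to a ruled surface. Our cap is an equivariant version, allowing singular fibers, of spine removal \cite{LVW1,LW}, and the cobordisms of Lemma \ref{lem:cut} are toric forms of those of Gay \cite{Ga} and Wendl \cite{W1}. Stabilizations of both signs are often handled by splitting along mixed tori \cite{ChM,CL}. We detect them by a non-symplectic sphere in the cap.

\subsection*{Overview} Section \ref{Sec2} describes the presentations through invariant contact forms and proves Proposition \ref{prop:presentation}. In Section \ref{Sec3}, we assemble Stein fillings from two kinds of building blocks. In Section \ref{Sec4}, we construct the ruled surface and read condition (d) from its homology.

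\section{Surgery presentation}\label{Sec2}

\subsection{Invariant contact structures}
Let $\partial_\theta$ generate the rotation of the fibers, with period $2\pi$ on the regular ones. Over a non-orientable base, $\partial_\theta$ and connection forms $\cA$ are defined only up to sign. In our conventions, the rational Euler number is
\begin{equation}\label{eq:euler}
e(M)=e_0+\sum_i r_i=-\frac1{4\pi^2}\int_M\cA\wedge d\cA .
\end{equation}
For an invariant contact form $\alpha$, put $H=\alpha(\partial_\theta)$. Its dividing set is $\Gamma=\{H=0\}$. Over $\Sigma$ we orient the fibers so that $H>0$, and this orients $\Sigma$. The next lemma is essentially due to Lutz \cite{Lu}.

\begin{lem}\label{lem:lutz}
Every dividing set $\Gamma$ which avoids the cone points of the base belongs to an invariant contact structure, unique up to equivariant isotopy. The contact form can be chosen $T^2$-invariant near the singular fibers, and equal to $H\,d\theta+d\varphi$ over a neighborhood of each component $\gamma$ of $\Gamma$. Here $(H,\theta,\varphi)\in(-\delta,\delta)\times T^2$, modulo $(H,\theta,\varphi)\sim(-H,-\theta,\varphi+\pi)$ when $\gamma$ is one-sided.
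\end{lem}

\begin{proof}
Over $\Sigma$, the contact condition says that $\alpha/|H|$ is a connection form of positive curvature. The prescribed model has infinite total curvature at each end of $\Sigma$. Hence it extends to such a connection, which we can take rotationally symmetric near the cone points.

For uniqueness, fix $\cA$ and write $\alpha=H\cA+\beta$ with $\beta$ pulled back from the base. Then $\alpha\wedge d\alpha=\cA\wedge(H^2d\cA+H\,d\beta+\beta\wedge dH)$. Two forms with the same dividing set can be rescaled to have the same $H$. The contact condition is then convex in $\beta$, and Gray's argument applies equivariantly.
\end{proof}

Thus an invariant structure is determined, up to contactomorphism, by $e_0$, the diffeomorphism type of $(S,\Gamma)$, and the invariants $r_i$ of the cone points in each component of $\Sigma$.

\subsection{Legs as solid tori}\label{Ss:legs}
We fix a leg and drop the index $i$. Let $V$ be the solid torus glued in by the surgery. Its boundary is convex, with two dividing curves parallel to the fibers. We use the basis $(\mu,-\lambda)$ of $H_1(\partial V)$, where $\mu$ is the meridian of $L$ and $\lambda$ is the fiber. So the fiber has slope $\infty$ and the meridian of $V$ has slope $r$. Write
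\[
\frac1{1-r}=[b_1,\dots,b_l],\ b_j\geq2,\qquad w_0=(0,1),\quad w_1=(1,1),\quad w_{j+1}=b_jw_j-w_{j-1}.
\]
The slope $s$ of $w_{j+1}$ satisfies $\frac1{1-s}=[b_1,\dots,b_j]$. In particular, $w_{l+1}$ is the meridian.

We recall Honda's classification \cite{H1}. A tight structure on $V$ with this boundary is a union of basic slices $B_1,\dots,B_l$, where $B_j$ lies between the slopes of $w_{j-1}$ and $w_j$, and of a solid torus with longitudinal dividing curves, whose tight structure is unique. It is determined by the signs $\epsilon_j$ of the slices, and it is universally tight exactly when all the signs agree. Every choice of signs comes from a leg. Indeed, each stabilization of $v^\nu$ splits off a slice of the same sign. These are the slices for which $w_j-w_{j-1}$ has slope $1/[a^0,\dots,a^{\nu-1}]$, read as $0$ for $\nu=0$.

Let $d$ be the largest index with $\epsilon_1=\dots=\epsilon_d$. We call the leg \emph{pure} if $d=l$, and \emph{mixed} otherwise. For a pure leg $q=r$, and for a mixed leg $q$ is the slope of $w_{d+1}-w_d$. Therefore
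\begin{equation}\label{eq:q}
\frac1{1-q}=\begin{cases}[b_1,\dots,b_d]&\text{if the leg is pure,}\\ [b_1,\dots,b_d,1]&\text{if the leg is mixed.}\end{cases}
\end{equation}

We will need explicit models. On $\RR\times T^2$ consider the contact form
\[\alpha_\sigma=\sin\sigma\,d\vartheta_1-\cos\sigma\,d\vartheta_2,\]
and let $\sigma_j\in(0,\frac\pi2]$ be the angle of $w_j$. For $j>j'$, let $V^\pm_{j,j'}$ be the solid torus obtained from $[\sigma_j,\sigma_{j'}]\times T^2$, with the form $\pm\alpha_\sigma$, by collapsing the circles of direction $w_j$ at $\sigma=\sigma_j$. We make its boundary convex by moving it to $\sigma=\sigma_{j'}+\delta\cos\psi$, where $\delta$ is small and $\psi$ is an angular coordinate constant along $w_{j'}$.

These models are the universally tight solid tori, and all basic slices of $V^\epsilon_{j,j'}$ have the sign $\epsilon$. (Another sign convention would switch all signs at once, which affects none of our statements.) Note that the cores of $V^+_{j,j'}$ and $V^-_{j,j'}$, oriented as positive transverse knots, have opposite orientations.

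The model $V^\pm_{l+1,0}$ is invariant under the rotation of the fibers. Its dividing set is an arc, and the cone point lies on the side where $\pm\alpha(\lambda)>0$. So \emph{a presentation with only pure legs gives an invariant structure with dividing set $\Gamma$}, each cone point lying on the side of $\Gamma$ prescribed by the sign of its leg. Similarly, Legendrian surgery on a fiber over $\Gamma$ gives the invariant structure with the same $\Gamma$ and with $e_0$ increased by one.

\subsection{Zero-twisting structures}

\begin{proof}[Proof of Proposition \ref{prop:presentation}]
We adapt the argument of Giroux \cite{Gi2} and Honda \cite{H2} for circle bundles. After an isotopy, $\xi$ is invariant over a disk in $S$, where its dividing set is a diameter. Choose disjoint arcs which end transversely on this diameter and, together with it, cut $S$ into disks containing at most one cone point each. Shrink the initial disk to a thin neighborhood of the diameter.

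The vertical annuli over the arcs have Legendrian boundary with twisting number zero, so we can make them convex without changing them over the disk. By tightness, their dividing curves are parallel to the fibers. By Giroux flexibility, a further isotopy makes $\xi$ invariant near the annuli as well.

Now $\xi$ is invariant over a ribbon neighborhood of a graph in $S$. We may assume that the boundary of this neighborhood is transverse to the dividing set and, after pushing fingers across the diameter, that each boundary component meets it. The rest of $M$ then consists of solid tori with convex boundary divided by fibers. By \cite[Section 5]{H1}, each of them is the union of a non-rotative layer, which is invariant, and of a solid torus with two dividing curves. If the latter has no singular fiber, it is invariant too. Otherwise, by Subsection \ref{Ss:legs}, it is obtained from the invariant neighborhood of a Legendrian fiber by surgery along a leg.
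\end{proof}

\section{Stein fillings from fiber sums}\label{Sec3}

Let $(M,\xi)$ be a possibly disconnected Seifert manifold with an invariant structure, and choose two points of $\Gamma$. Near the corresponding fibers take coordinates with $\alpha=H\,d\theta+d\varphi$. Remove the two solid tori $\{|H|,|\varphi|\leq\delta\}$ and glue the boundaries by
\[(H,\theta,\varphi)\mapsto(\pm H,\pm\theta,-\varphi),\]
using the same sign in both places. We call the result a \emph{fiber sum}. It carries an invariant structure whose dividing set is a band sum of $\Gamma$. The surface $\Sigma$ gains two $1$-handles, and the total $e_0$ does not change.

\begin{lem}\label{lem:sum}
Fiber sums preserve Stein fillability.
\end{lem}

\begin{proof}
The two annuli $\{\varphi=0\}$ with the forms $H\,d\theta$ are Liouville hypersurfaces, identified by $(H,\theta)\mapsto\pm(H,\theta)$. The fiber sum is Avdek's Liouville connect sum along them. By \cite[Theorem 1.9]{A}, a connect sum along Weinstein hypersurfaces is the convex end of a Weinstein cobordism whose concave end is the original manifold. Stein fillability follows by \cite{E}.
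\end{proof}

\begin{lem}\label{lem:blocks}
The following invariant structures, all with connected $\Gamma$, are Stein fillable.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=.8cm]
\item $Y_0=M(S^2;0)$, and $Y_s=M(S^2;-1;s,1-s)$ for $0<s<1$, with the two cone points on opposite sides of $\Gamma$.
\item $Y_*=M(\RP^2;-2)$, with $\Gamma=\RP^1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is \cite[Proposition 1.2]{M}, and it can be seen directly. Take $\alpha_\sigma$ for $\arctan s\leq\sigma\leq\arctan s+\pi$, and collapse the direction of slope $s$ at both ends. We get the tight $S^1\times S^2$. For the fibration in the direction $w_0$, the dividing set is the circle $\sigma=\frac\pi2$, and $e=0$. If $s>0$, there is one cone point on each side. The first has invariant $s$, so the second has invariant $1-s$ and $e_0=-1$.

(ii) Let $\sigma_*\in(\frac\pi2,\pi)$ satisfy $\cot\sigma_*=-2$, and take
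\[\alpha=\sin\sigma\,d\theta+\cos\sigma\,d\varphi\qquad\text{on }[0,\sigma_*]\times T^2 .\]
Identify $(0,\theta,\varphi)\sim(0,-\theta,\varphi+\pi)$, and collapse the direction $2\partial_\theta+\partial_\varphi$ at $\sigma=\sigma_*$. This gives a closed contact manifold with $\alpha\wedge d\alpha=d\varphi\wedge d\sigma\wedge d\theta$. It has two invariant fibrations.

The $\theta$-circles form a circle bundle over $\RP^2$ with dividing set $\{\sigma=0\}$. A connection is $d\theta+f(\sigma)d\varphi$, with $f$ going from $0$ to $-2$. So \eqref{eq:euler} gives $e=-2$, and the manifold is $Y_*$.

The $\varphi$-circles form a Seifert fibration over $S^2$ with dividing set $\{\sigma=\frac\pi2\}$. There are three singular fibers of multiplicity two: two at $\sigma=0$ and one at $\sigma=\sigma_*$. A connection is $d\varphi+f(\sigma)d\theta$, with $f$ going from $0$ to $-\frac12$, so $e=\frac12$. Thus $Y_*$ is also the invariant structure on $M(S^2;-1;\frac12,\frac12,\frac12)$ with two cone points on one side of the dividing set and one on the other. This is a Legendrian surgery on $Y_{1/2}$.
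\end{proof}

When $\Sigma$ is connected of genus $p$ and $\Gamma$ has $u$ one-sided components, $\Sigma$ has $2|\Gamma|-u$ ends. The equality $\chi(S)=\chi(\Sigma)$ then gives
\begin{equation}\label{eq:x}
x=g+2-2|\Gamma|=2p+2-u .
\end{equation}
The numbers $p$, $u$ and $|\Gamma|$ determine $(S,\Gamma)$ up to diffeomorphism. For orientable $S$ we put $x=u=0$.

\begin{prop}\label{prop:stein}
If condition \textup{(d)} holds, then $\xi$ is Stein fillable.
\end{prop}

\begin{proof}
Take $m$ disjoint balanced pairs, and truncate the legs of the $k$-th pair to pure legs with invariants $s_k$ and $1-s_k$. Delete all other knots from the presentation, and lower $e_0$ to $-m-2x$. Then $\xi$ is a Legendrian surgery on the resulting invariant structure, so it suffices to fill the latter.

Form the fiber sum of $Y_0,Y_{s_1},\dots,Y_{s_m}$ and $x$ copies of $Y_*$. It has the required Euler number and cone points, and its dividing set is connected.

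If $S$ is orientable, we arrange the sums so that the first leg of each pair lies on its prescribed side. The two halves of the base are then disks. A further fiber sum of this manifold with itself, respecting the orientation of the fibers, attaches one $1$-handle to each half in the same way. Every connected oriented surface with boundary arises from a disk by attaching $1$-handles, so we can reach $(S,\Gamma)$.

If $S$ is non-orientable, we perform $|\Gamma|-1$ further sums, each at two nearby points of the dividing set. Each sum splits off a new component, which is two-sided or one-sided according to the sign in the gluing map. We choose these types to match $|\Gamma|-1$ of the components of $\Gamma$. The base now has Euler characteristic $2-x-2(|\Gamma|-1)=\chi(S)$. The number of one-sided components has the parity of the Euler characteristic, so the last component has the correct type too. The complement of the dividing set is connected. For $x>0$ it was connected from the start. For $x=0$ we have $u\geq2$ by \eqref{eq:x}, and a sum which creates a one-sided component joins the two halves. Hence we have reached $(S,\Gamma)$.

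In both cases we conclude by Lemmas \ref{lem:lutz}, \ref{lem:sum} and \ref{lem:blocks}.
\end{proof}

\section{Obstructing fillings}\label{Sec4}

\begin{prop}\label{prop:obstruction}
If $\xi$ has a vertically exact weak filling, then condition \textup{(d)} holds.
\end{prop}

The proof has three parts. We first enlarge the filling until all legs are pure (Lemma \ref{lem:cut}). We then close it up (Lemma \ref{lem:closed}). The closed manifold is ruled, and the restrictions on $\Gamma$ and the balanced pairs are found in its homology (Lemmas \ref{lem:base}--\ref{lem:balanced}).

\stage{Cutting a weak filling.}

We use symplectic cuts \cite{Le} and the following fact \cite[Lemma 1.10 in the arXiv version]{MNW}. Let $(X,\omega)$ be a weak filling of $(M,\ker\alpha)$, and let $\eta$ be a closed $2$-form cohomologous to $\omega|_M$. Then $\omega$ extends over an end $[0,\infty)\times M$ so that each level is weakly filled and, for some $t_0>0$,
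\begin{equation}\label{eq:end}
\omega=\eta+d(t\alpha)\qquad\text{for }t\geq t_0 .
\end{equation}

\begin{lem}\label{lem:cut}
Let $X$ be a weak filling of a contact manifold $M$ which contains $V^\epsilon_{j+1,j-1}$. Let $M'$ be obtained by replacing this solid torus with $V^\epsilon_{j,j-1}$. Then $X$ embeds in a weak filling $X'$ of $M'$, and the class of the symplectic form on the complement of the solid torus is unchanged. The transverse core of $V^\epsilon_{j,j-1}$ bounds a symplectic disk $\Delta'\subset X'$, whose self-intersection relative to the framing $w_{j-1}$ is $-b_j$. Several disjoint solid tori can be treated simultaneously.
\end{lem}

\begin{proof}
Replacing $\vartheta$ by $-\vartheta$ if necessary, assume $\epsilon=+$. Attach an end \eqref{eq:end} with $\alpha=\alpha_\sigma$ and $\eta=0$ on the solid torus. There the end is toric, and the rotation along $w_j$ has moment map $tf(\sigma)$, where $f(\sigma)=|w_j|\sin(\sigma-\sigma_j)$.

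Choose $c>t_0|w_j|$ and $t_1>c/|f(\sigma_{j+1})|$. From $\{t\leq t_1\}$ remove the set $\{tf<-c\}$, and collapse the circles of direction $w_j$ in $\{tf=-c\}$. The result $X'$ is smooth, because $w_j$ and $w_{j+1}$ form a basis of $\ZZ^2$.

In $\partial X'$ the direction $w_j$ is collapsed at the angle $\sigma'\in(\sigma_{j+1},\sigma_j)$ with $t_1f(\sigma')=-c$. Give $\partial X'$ the contact form $\alpha_{\varsigma(\sigma)}$, where $\varsigma$ is an increasing reparametrization with $\varsigma(\sigma')=\sigma_j$, equal to the identity from slightly above $\sigma_j$ on. This contact manifold is $M'$. It is weakly filled, since
\[\alpha_{\varsigma(\sigma)}\wedge d\alpha_\sigma=\cos(\varsigma(\sigma)-\sigma)\,\alpha_\sigma\wedge d\alpha_\sigma>0 .\]

Let $\Delta'$ be the image of $\{tf=-c\}$. In the toric model, a further cut along $w_{j-1}$ would close it up by a disk of self-intersection zero relative to the framing $w_{j-1}$. The resulting sphere would have square $-b_j$, because $w_{j-1}+w_{j+1}=b_jw_j$.
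\end{proof}

\stage{Closing up.}

Let $\hS$ be the closed surface obtained by capping off the ends of $\Sigma$. We write $K$ for the canonical class of a symplectic $4$-manifold.

\begin{lem}\label{lem:closed}
If $\xi$ has a vertically exact weak filling, there is a closed connected symplectic $4$-manifold $Z$ which contains the following.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=.8cm]
\item A symplectic copy of $\hS$, with $\hS^2=-e_0-n$.
\item For each component $\gamma$ of $\Gamma$, a symplectic sphere $F_\gamma$ of square zero. It meets $\hS$ in two points, which lie in the components of $\hS$ on the two sides of $\gamma$ (possibly the same component).
\item For each one-sided $\gamma$, a chain of symplectic spheres $A_\gamma,P_\gamma,A'_\gamma$ of squares $-2,-1,-2$, with $[F_\gamma]=[A_\gamma]+2[P_\gamma]+[A'_\gamma]$. The sphere $P_\gamma$ meets $\hS$ once.
\item For each leg, a chain of symplectic spheres $D^1,\dots,D^d$ of squares $-b_1,\dots,-b_d$. The sphere $D^1$ meets $\hS$ once, on the side of $\Gamma$ given by $\epsilon_1$.
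\end{enumerate}
These intersections are positive and symplectically orthogonal, and there are no others. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=.8cm,start=5]
\item For each mixed leg there is a class $C\in H_2(Z;\ZZ)$ with $C^2=K\cdot C=-b_{d+1}$ and $C\cdot D^d=1$. It is orthogonal to all other surfaces in \textup{(1)--(4)}.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: making the legs pure.} For each mixed leg, apply Lemma \ref{lem:cut} with $j=l,l-1,\dots,d+1$. At each stage the innermost slice is $B_j$, and together with the solid torus inside it, it forms $V^{\epsilon_j}_{j+1,j-1}$. We make the last cut simultaneously for all mixed legs.

We obtain a weak filling $X'$ of a Seifert manifold $(M',\xi')$ with the same $e_0$, $n$ and $\Gamma$. Its legs are pure, with solid tori $V^{\epsilon_1}_{d+1,0}$ and invariants $r'$ given by $\frac1{1-r'}=[b_1,\dots,b_d]$. So $\xi'$ is invariant, and we choose $\alpha$ as in Lemma \ref{lem:lutz}.

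Vertical tori can be isotoped off the solid tori, so $X'$ is vertically exact. They span $H_2(M';\RR)$, unless $S$ is orientable and $e(M')=0$. In that case their annihilator is the pullback of $H^2(S;\RR)$. Hence we can attach an end \eqref{eq:end} in which $\eta$ is pulled back from a form supported in a small disk of $\Sigma$, away from the cone points and from the neighborhood of $\Gamma$.

\emph{Step 2: the cap.} For $t\geq t_0$, the rotation of the fibers preserves $\omega$ and has moment map $tH$. Take $c>t_0\max|H|$, remove $\{t|H|>c\}$, and collapse the fibers in $\{t|H|=c\}$. This hypersurface is a graph over the preimage of $\Sigma$, so it collapses to a symplectic copy of $\Sigma$.

The result is smooth except for one point over each cone point. Near such a point it is toric, and the moment image has a corner with inward normals $\epsilon_1w_{d+1}$ and $\epsilon_1w_0$. We resolve the corner by small cuts with normals $\epsilon_1w_1,\dots,\epsilon_1w_d$. This produces the chains in (4). What remains of the cylinder $\{t\geq t_0\}$ over the singular fiber is a symplectic disk $\Delta$, which meets $D^d$ once. Its self-intersection relative to the framing $w_d$ is zero, since the direction $w_d$ collapses along $D^d$.

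For large $t$, what is left of the end lies over the neighborhood of $\Gamma$. There, with $z=tH$, we have
\[\omega=dz\wedge d\theta+dt\wedge d\varphi,\qquad |z|\leq c .\]
So over a two-sided $\gamma$ the end is the product of a sphere and a half-cylinder. A cut at a large value of $t$, collapsing the $\varphi$-circles, closes it up to $S^2\times D^2$. The disks $\{\text{poles}\}\times D^2$ cap off two ends of $\Sigma$, and we let $F_\gamma=S^2\times\{\text{point}\}$.

Over a one-sided $\gamma$ we get the quotient of the same model by an involution. It rotates $D^2$ by $\pi$, and it rotates $S^2$ by $\pi$ about an equatorial axis. The quotient is toric with respect to these two rotations. It has two $A_1$-singularities, which lie on the central fiber and off $\hS$. Resolving them by small cuts gives the chain in (3), and we take a non-central fiber as $F_\gamma$. This completes the construction of $Z$.

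\emph{Step 3: the square of $\hS$.} Take a connection on $M'$ which equals $d\theta$ near $\Gamma$. Before the corners over the cone points are resolved, it induces a connection on the normal orbibundle of $\hS$, flat over the capping disks. Over $\Sigma$, the boundary of a tubular neighborhood of $\hS$ is $M'$ with the reversed orientation. So, by \eqref{eq:euler}, the orbifold self-intersection of $\hS$ is $-e_0-\sum r_i'$. Resolving the $i$-th corner lowers it by $1/[b_1,\dots,b_d]=1-r'_i$. Hence $\hS^2=-e_0-n$.

\emph{Step 4: the class $C$.} Consider a mixed leg, and put $\epsilon=\epsilon_1$ and $b=b_{d+1}$. The last cut of Step 1 produced a solid torus $U=V^{-\epsilon}_{d+1,d}\subset M'$, whose transverse core $\kappa'$ bounds the disk $\Delta'\subset X'$. The dividing curves of $\partial U$ are longitudes, so $U$ is also the model $V^{\epsilon}_{d+1,d}\subset V^\epsilon_{d+1,0}$. The transverse core $\kappa$ of this second model is the singular fiber, and $\partial\Delta=-\kappa$.

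The knots $\kappa$ and $\kappa'$ are oppositely oriented cores of $U$. Thus $\Delta$ and $-\Delta'$ can be joined by an annulus in $[0,t_0]\times U$, and we let $C$ be the class of the resulting sphere. It meets the surfaces in (1)--(4) only in the point $\Delta\cap D^d$. Adding the self-intersections relative to $w_d$ gives $C^2=-b$.

Over $[0,t_0]\times U$ we have $TZ\cong\mathbb C\oplus\xi'$ as complex bundles, with the first summand trivialized by $\partial_t$. Let $\tau$ be the trivialization of $\xi'|_U$ which directs the characteristic foliation along a dividing curve of $\partial U$. Up to homotopy, it is unaffected by changes of the foliation which keep the dividing set. In either of the two models the foliation is close to the linear one, so along a curve of class $w_d$ the section $\tau$ is homotopic to $\partial_\sigma$. Hence $\tau$ induces the framing $w_d$ on both $\kappa$ and $\kappa'$.

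The relative Chern number of a symplectic disk is $1$ plus its relative self-intersection. It is therefore $1$ for $\Delta$ and $1-b$ for $\Delta'$, while the annulus contributes nothing. So $c_1(C)=1-(1-b)=b$, that is, $K\cdot C=-b$.
\end{proof}

\stage{The ruled surface.}

We now use McDuff's theorem \cite{Mc} in the form of \cite[Theorem D]{W2}. \emph{A closed connected symplectic $4$-manifold containing a symplectic sphere $F$ of square zero is a Lefschetz fibration with fiber $F$, in which every singular fiber consists of two exceptional spheres.}

Apply it to $Z$, with $F$ one of the spheres $F_\gamma$. Let $h$ be the genus of the base, and let $E_k$ and $F-E_k$, for $k=1,\dots,N$, be the classes of the components of the singular fibers. The lattice $F^\perp\subset H_2(Z;\ZZ)$ has the basis $F,E_1,\dots,E_N$, and
\[E_k\cdot E_{k'}=-\delta_{kk'},\qquad K\cdot F=-2,\qquad K\cdot E_k=-1,\qquad K^2=8-8h-N .\]
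Every $F_\gamma$ lies in $F^\perp$, has square zero and satisfies $K\cdot F_\gamma=-2$. So all $F_\gamma$ are homologous to $F$. Since each component of $\Sigma$ is adjacent to some $\gamma$, each component of $\hS$ intersects $F$ positively, and $\hS\cdot F=2$.

Choose a tame almost complex structure for which $F$ and $\hS$ are holomorphic. The exceptional classes $E_k$ and $F-E_k$ are represented by possibly nodal holomorphic curves. All components of these curves have intersection zero with $F$, so none of them covers a component of $\hS$. Hence $E_k$ and $F-E_k$ intersect each component of $\hS$ non-negatively. Exchanging $E_k$ and $F-E_k$ where necessary, we may assume that $E_k\cdot\hS\in\{0,1\}$. Put
\[I=\{k: E_k\cdot\hS=1\}.\]

\begin{lem}\label{lem:base}
If $S$ is orientable, then $\Sigma$ has two components, both of genus $h$. If $S$ is non-orientable, then $\Sigma$ is connected and $x\geq0$. In both cases
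\begin{equation}\label{eq:I}
|I|-2u\leq e_0+n+2x .
\end{equation}
\end{lem}

\begin{proof}
As $\hS\cdot F=2$, there are at most two components. If there are two, each $F_\gamma$ meets both. Then every $\gamma$ has different components on its two sides, so $S$ is orientable. Conversely, $\Sigma$ is disconnected when $S$ is orientable.

The class $K+\hS$ lies in $F^\perp$, and its product with $E_k$ is $0$ for $k\in I$ and $-1$ otherwise. So $(K+\hS)^2=|I|-N$. By adjunction,
\begin{equation}\label{eq:I2}
|I|=8-8h-2\chi(\hS)-\hS^2=8-8h-2\chi(\hS)+e_0+n .
\end{equation}

Suppose that $S$ is orientable, and let $\hS_0$ be a component of $\hS$, of genus $p$. Then $\hS_0\cdot F=1$ and $\hS_0\cdot E_k\in\{0,1\}$. So $K+2\hS_0$ lies in $F^\perp$ and has square $-N$. By adjunction this reads $8-8h-N+8p-8=-N$, so $p=h$. Now \eqref{eq:I2} gives $|I|=e_0+n$.

Suppose that $S$ is non-orientable and $\hS$ has genus $p$. Then \eqref{eq:I2} gives $|I|\leq4p+4+e_0+n$, which is \eqref{eq:I} by \eqref{eq:x}. It remains to show that $u\leq2p+2$, and we may assume $u>0$.

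Let $\iota\in\{0,1\}$ have the parity of $u$. Let $\Lambda$ be the union of all the spheres $A_\gamma,A'_\gamma$ and of $\iota$ copies of $F$. Its class $(u+\iota)F-2\sum P_\gamma$ is even. The double cover $\widetilde Z$ branched along $\Lambda$ is symplectic \cite{Go}, and a parallel copy of $F$ lifts to two symplectic spheres of square zero. So $\widetilde Z$ is a Lefschetz fibration with spherical fibers over some surface $\widetilde R$, and both lifts are in the fiber class. We have $\chi(\Lambda)=4u+2\iota$ and $\Lambda^2=-4u$. The formulas for the Euler characteristic and the signature of a branched cover give
\[2\chi(\widetilde R)=(\chi+\operatorname{sign})(\widetilde Z)=2(\chi+\operatorname{sign})(Z)-\chi(\Lambda)-\tfrac12\Lambda^2\leq 8-2u-2\iota .\]
The preimage of $\hS$ has Euler characteristic $2\chi(\hS)-2\iota$. Its components project to $\widetilde R$ with positive degrees, which add up to $2$. A map of degree $k>0$ from a closed connected oriented surface $R'$ to $\widetilde R$ satisfies $\chi(R')\leq k\chi(\widetilde R)$; this is Kneser's inequality, and it is trivial when $\widetilde R$ is a sphere. So $2\chi(\hS)-2\iota\leq8-2u-2\iota$, that is, $u\leq2p+2$.
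\end{proof}

\stage{Finding the balanced pairs.}

\begin{lem}\label{lem:classes}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=.8cm]
\item Let $G\in F^\perp$ satisfy $G^2+K\cdot G=-2$ and $G\cdot\hS=1$. Then
\[G=E(G)-\sum_{k\in T(G)}E_k,\]
where $T(G)$ is disjoint from $I$, and $E(G)$ equals $E_{k_0}$ or $F-E_{k_0}$ for some $k_0\in I$.
\item Let $C\in F^\perp$ satisfy $C^2=K\cdot C$ and $C\cdot\hS=0$. Then $C$ is a sum of distinct classes $E_k$ with $k\notin I$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $aF+\sum c_kE_k$ has square $-\sum c_k^2$. Its product with $K$ is $-2a-\sum c_k$, and its product with $\hS$ is $2a+\sum_{k\in I}c_k$. In (i) we get
\[-1=G^2+K\cdot G+G\cdot\hS=-\sum_{k\in I}c_k^2-\sum_{k\notin I}c_k(c_k+1).\]
The terms of the last sum are even and non-negative. So exactly one coefficient with index in $I$ is non-zero and it equals $\pm1$, while the coefficients outside $I$ are $0$ or $-1$. The equation $G\cdot\hS=1$ determines $a$. In (ii) we get
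\[0=C^2-K\cdot C-C\cdot\hS=-\sum_{k\in I}c_k^2-\sum_{k\notin I}c_k(c_k-1).\]
So $c_k=0$ on $I$ and $c_k\in\{0,1\}$ outside $I$, and then $a=0$.
\end{proof}

We call $E(G)$ the \emph{head} of $G$, and $k_0$ its \emph{index}. For two classes as in (i),
\begin{equation}\label{eq:product}
G\cdot G'=E(G)\cdot E(G')-|T(G)\cap T(G')| .
\end{equation}
The product of two heads is $-1$ if they are equal, $+1$ if they add up to $F$, and $0$ if their indices differ.

For each leg, the partial sums $G^j=D^1+\dots+D^j$, with $1\leq j\leq d$, satisfy the hypotheses of (i). We define the head and the index of the leg to be those of $G^1$. Partial sums of different legs are orthogonal, so by \eqref{eq:product} different legs have different heads. In particular, at most two legs have the same index.

\begin{lem}\label{lem:balanced}
Two legs with the same index form a balanced pair.
\end{lem}

\begin{proof}
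We mark the data of the second leg by primes. The two heads are $E$ and $F-E$ for some exceptional class $E$. If $S$ is orientable, they meet different components of $\hS$, while the classes $E_k$ with $k\notin I$ meet neither. So $D^1$ and $D'^1$ meet different components, and $\epsilon_1=-\epsilon_1'$. It remains to prove that $q+q'\geq1$.

We claim that every $G^j$ has head $E$. Suppose that this holds for some $j<d$. Since $G^j\cdot G'^1=0$, the set $T(G^j)$ meets $T(G'^1)$. Also
\[G^j\cdot G^{j+1}=(G^j)^2+1=-|T(G^j)| .\]
If the index of $G^{j+1}$ differed from that of $E$, this equation and \eqref{eq:product} would give $T(G^j)\subset T(G^{j+1})$, and so $G^{j+1}\cdot G'^1<0$. If the head of $G^{j+1}$ were $F-E$, we would again have $G^{j+1}\cdot G'^1<0$. As this product is zero, the claim follows. By symmetry, every $G'^j$ has head $F-E$. Therefore
\begin{equation}\label{eq:E}
E\cdot D^1=-1,\qquad E\cdot D'^1=1,\qquad E\cdot D^j=E\cdot D'^j=0\quad\text{for }j\geq2 .
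\end{equation}

Suppose that the first leg is mixed. By Lemma \ref{lem:classes}(ii), its class $C$ is a sum of classes $E_k$ with $k\notin I$, and each of these has product $0$ or $1$ with every $G^j$ and every $G'^j$. On the other hand, $C\cdot G^d=1$, and $C$ is orthogonal to all the other partial sums. So one summand $E_*$ of $C$ has $E_*\cdot G^d=1$ and is orthogonal to the other partial sums of both legs. In other words, $E_*\cdot D^d=1$, and $E_*$ is orthogonal to all other spheres of the two chains. It is also orthogonal to $E$. We append $E_*$ to the first chain, as a last element of square $-1$.

If the second leg is mixed, we append a class $E'_*$ to its chain in the same way. When both legs are mixed, $E_*$ and $E_*'$ have different products with $G^d$. So they are distinct, and hence orthogonal.

Now work in the Euclidean space $(F^\perp/\ZZ F)\otimes\RR$, whose inner product is minus the intersection form. The two chains span orthogonal subspaces. The Gram matrix $Q$ of the first chain is tridiagonal, with off-diagonal entries $-1$ and with diagonal $(b_1,\dots,b_d)$ or $(b_1,\dots,b_d,1)$. It is positive definite, and $(Q^{-1})_{11}=1-q$ by \eqref{eq:q}. By \eqref{eq:E}, the projection of the unit vector $E$ to the first subspace has squared length $(Q^{-1})_{11}=1-q$. Likewise, its projection to the second has squared length $1-q'$. Bessel's inequality gives
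\[(1-q)+(1-q')\leq1 . \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Lemma \ref{lem:base} gives the conditions on $\Gamma$. For each one-sided $\gamma$, the classes $P_\gamma$ and $P_\gamma+A_\gamma$ satisfy the hypotheses of Lemma \ref{lem:classes}(i). They have square $-1$, so they equal their heads. These $2u$ classes are orthogonal to each other and to the chains of all legs. By \eqref{eq:product}, they have $2u$ different indices, none of which is the index of a leg.

The $n$ legs thus share at most $|I|-2u$ indices, with at most two legs for each. So at least $n-(|I|-2u)$ indices belong to two legs. By Lemma \ref{lem:balanced} these give disjoint balanced pairs, and \eqref{eq:I} yields
\[m\geq n-(|I|-2u)\geq-e_0-2x . \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} and Corollaries \ref{cor:sphere} and \ref{cor:manifolds}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. Proposition \ref{prop:obstruction} gives (c)$\Rightarrow$(d), and Proposition \ref{prop:stein} gives (d)$\Rightarrow$(a).

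Over $S^2$, vertical tori separate, so every weak filling is vertically exact. Moreover, $S^2\setminus\Gamma$ has two components exactly when $\Gamma$ is connected, and then both are disks. This proves Corollary \ref{cor:sphere}.

For Corollary \ref{cor:manifolds}, every presentation has $m\leq m_0$, because $q_i\leq r_i$, and in the non-orientable case it has $x\leq g$. With Proposition \ref{prop:presentation}, this shows that the inequalities are necessary. Conversely, pure legs with suitable signs give $m=m_0$. An orientable $S$ can be cut into two connected surfaces of equal genus, and a non-orientable $S$ has a connected dividing set with connected complement, for which $x=g$. The resulting structure is fillable by Theorem \ref{thm}. It is zero-twisting, since it still has Legendrian fibers over $\Gamma$.
\end{proof}

\end{document}
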